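\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dalfa}{\boldsymbol\alpha}
\newcommand{\cfstr}{\alpha_{\text{fs}}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\scp}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\RE}{Re}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\title[One electron atoms up to the critical charge]{Existence and uniqueness of the ground state for relativistic one electron atoms, from hydrogen to the critical charge}
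\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a Dirac electron interacting with its own static electromagnetic field and with a point nucleus of charge $Z$. For the physical value of the fine structure constant we prove that a ground state exists for every $Z=1,\dots,137$, and that it is unique up to rotations. The critical coupling $Z\cfstr=1$ is allowed. Existence was previously known for $4<Z<124$.
\end{abstract}

\maketitle

\section{Introduction and main results}

In units $m=c=\hbar=1$, a free relativistic electron is described by the operator $D_0=-i\dalfa\cdot\nabla+\beta$ on spinors $\psi\colon\R^3\to\C^4$, where
\[
\beta=\begin{pmatrix}\mathbb{I}_2&0\\0&-\mathbb{I}_2\end{pmatrix},\qquad
\alpha_k=\begin{pmatrix}0&\sigma_k\\ \sigma_k&0\end{pmatrix}
\]
and $\sigma_k$ are the Pauli matrices. A point nucleus of charge $Z$ changes $D_0$ into $H=D_0-Z\cfstr/|x|$, where $\cfstr\approx1/137.036$ is the fine structure constant. For $Z\cfstr\le1$ this operator has a distinguished self-adjoint realization. Its form domain $\cH$ equals $H^{1/2}(\R^3;\C^4)$ when $Z\cfstr<1$.

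The density $\rho_\psi=|\psi|^2$ and the current $J_\psi=(\psi,\dalfa\psi)$ generate the potentials $\Phi_\psi=\rho_\psi*|x|^{-1}$ and $A_\psi=J_\psi*|x|^{-1}$. Coupling the electron to them gives the Maxwell--Dirac--Coulomb problem
\begin{equation}\label{MDC}\tag{MDC}
H\psi+\cfstr(\Phi_\psi-\dalfa\cdot A_\psi)\psi=\mu\psi,\qquad \int_{\R^3}|\psi|^2=1,
\end{equation}
whose energy is
\[
\cE(\psi)=\scp{\psi}{H\psi}+\frac{\cfstr}{2}Q(\psi),\qquad
Q(\psi)=\iint\frac{\rho_\psi(x)\rho_\psi(y)-J_\psi(x)\cdot J_\psi(y)}{|x-y|}\,dx\,dy .
\]
By a solution we mean a weak solution $\psi\in\cH$. A \emph{ground state} is a solution with $\mu\ge0$ whose energy is least among all solutions with $\mu\ge0$. Since $Q\ge0$ and $\mu=\cE+\frac{\cfstr}{2}Q$, this class contains every solution of positive energy.

\begin{thm}\label{thm:ex}
Let $0<\cfstr\le1/137$ and let $Z$ be a positive integer with $Z\cfstr\le1$. Then \eqref{MDC} has a ground state $\psi$. It belongs to $\cD(H)$ and to $W^{1,q}_{\mathrm{loc}}$ for $1\le q<3/2$. With $\gamma=\sqrt{1-Z^2\cfstr^2}$, its energy $E$ and its multiplier $\mu$ satisfy
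\[
\gamma<E\le\mu<\min\{1,\gamma+5Z\cfstr^2\}.
\]
For $Z=1$ one has $-0.2446\le(E-1)/\cfstr^2\le-0.2438$.
\end{thm}

The problem is invariant under the action $(U\psi)(x)=\operatorname{diag}(U,U)\psi(R_U^{-1}x)$ of $SU(2)$, where $R_U$ is the rotation associated with $U$.

\begin{thm}\label{thm:un}
Under the same assumptions, the ground states form a single orbit of $SU(2)$, and the action on this orbit is free. One of them satisfies $\psi(x)=\beta\psi(-x)$ and is an eigenfunction, with eigenvalue $1/2$, of the third component of the total angular momentum.
\end{thm}

The closest earlier result is due to Coti Zelati and Nolasco \cite{CZN}, who obtained a ground state of \eqref{MDC} for $4<Z<124$. Their upper bound comes from controlling the nuclear attraction by Tix's inequality, and their lower bound from the proof that $\mu<1$. Theorem \ref{thm:ex} removes both. The resulting range is the full one: for $Z=0$ there is no solution with $0\le\mu<1$ (Remark \ref{rem:zero}), and for $Z\cfstr>1$ the operator $H$ has no distinguished realization. Uniqueness is not proved in \cite{CZN}. Theorem \ref{thm:un} shows that the ground states form a $3$-sphere, so that phases alone do not exhaust them.

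For models with attractive self-interaction and no nucleus, normalized solutions were constructed by Nolasco \cite{No}. Chen, Guo and Zeng \cite{CGZ} recently proved uniqueness up to symmetries for the purely electrostatic attractive model, when the speed of light is sufficiently large. In the nonrelativistic Hartree theory of atoms uniqueness follows from convexity \cite{BBL}. Here that argument is not available, since $\cE$ is strongly indefinite and its magnetic part is concave in the current.

As in \cite{ES,DES1,CZN}, we first maximize over the negative spectral subspace of $D_0$. We then minimize over the positive spectral subspace of $H$, so that Tix's inequality is needed only for the self-interaction. Compactness comes from relaxing the mass constraint, in the spirit of \cite{LS}. For $Z\cfstr>1/7$, uniqueness follows by writing $Q$ as the squared norm of a quadratic map. For smaller charges it follows from the smallness of the current, and for hydrogen we also use a comparison with Hulth\'en's solvable potential \cite{Hu}. All decimal constants below come from evaluating the elementary expressions displayed.

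\section{The Dirac--Coulomb operator and its form domain}

We put $\eps=\cfstr$, $\nu=Z\eps$, $\gamma=\sqrt{1-\nu^2}$, $r=|x|$, $\hat x=x/r$ and $T=H-\beta$. We write $\norm{\cdot}$ for the $L^2$ norm, and $\scp{\cdot}{\cdot}$ for the real part of the $L^2$ scalar product or of the duality extending it. The quadratic form of $H$ on $\cH=\cD(|H|^{1/2})$ is denoted by $q$. We use the following facts.

\begin{itemize}
\item $H^1\subset\cD(H)$, with equality for $\nu<\sqrt3/2$. In the channels of total angular momentum $1/2$ the radial equations have solutions behaving like $r^{\gamma}$ and $r^{-\gamma}$ at the origin ($1$ and $\log r$ if $\nu=1$). The domain is the one that excludes the second behavior \cite{EL,ELS}.
\item $\sigma_{\mathrm{ess}}(H)=(-\infty,-1]\cup[1,\infty)$. The lowest eigenvalue in $(-1,1)$ is $\gamma$, with eigenfunctions
\[
\psi_\xi=\mathrm{const}\cdot r^{\gamma-1}\ee^{-\nu r}\binom{\xi}{ic\,\sigma\cdot\hat x\,\xi},\qquad \xi\in\C^2,\quad c=\frac{\nu}{1+\gamma},
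\]
normalized by $\norm{\psi_\xi}=|\xi|$. The next one is $\lambda_2=\sqrt{(1+\gamma)/2}$, see \cite{Th}. In particular $\lambda_2-\gamma\ge\frac38\nu^2$.
\item $H^{1/2}\subset\cH\subset H^s$ continuously for every $s<1/2$, and $\cH=H^{1/2}$ if $\nu<1$ \cite{MM}.
\end{itemize}

Let $\Pi$ be the orthogonal projector on $\ker(H-\gamma)$. We split $f=f_s+f_r$ into its parts of total angular momentum $1/2$ and at least $3/2$. This splitting is orthogonal and commutes with $T$, and
\[
f_s=\frac{a(r)+i\dalfa\cdot\hat x\,b(r)}{\sqrt{4\pi}\,r},\qquad a(r),b(r)\in\C^4 .
\]
With $n=|a|^2+|b|^2$, the spherical mean of $|f_s|^2$ is $n/(4\pi r^2)$, and $|f_s|^2$ is at most twice its mean. We recall Hardy's inequality $\norm{f/r}\le2\norm{\nabla f}$, in which $2$ can be replaced by $2/3$ if the spherical means of $f$ vanish.

\begin{lem}\label{lem:radial}
If $f\in\cD(H)$, then
\[
\norm{\nabla f_r}\le3\norm{Tf_r},\qquad \sup n\le2(2+\sqrt5)\norm{f_s}\norm{Tf_s}.
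\]
\end{lem}

\begin{proof}
The spherical means of $f_r$ vanish. On this subspace $\nu/r$ is therefore bounded by $-i\dalfa\cdot\nabla$ with relative bound $2/3$, which gives the first claim.

If $Tf_s$ corresponds to the pair $(\tilde a,\tilde b)$, then $a'=(a-\nu b)/r-\tilde b$ and $b'=(\nu a-b)/r+\tilde a$. In the variables $X=(a+cb)/\sqrt{1+c^2}$, $Y=(b-ca)/\sqrt{1+c^2}$ we get
\[
X'=\frac{\gamma X-2\nu Y}{r}+k_1,\qquad Y'=-\frac{\gamma Y}{r}+k_2,
\]
where $\norm{k_1}^2+\norm{k_2}^2=\norm{Tf_s}^2$, the norms being taken on $(0,\infty)$. The boundary condition is $r^\gamma Y\to0$ as $r\to0$. Hence $|Y(r)|\le\int_0^r|k_2|$, so that $\norm{Y/r}\le2\norm{k_2}$. Integrating $(|Y|^2)'$ from $0$ and $(|X|^2)'$ from $\infty$, the terms containing $\gamma$ have a favorable sign, and
\[
n(r)=|X|^2+|Y|^2\le2\norm{X}\bigl(\norm{k_1}+4\norm{k_2}\bigr)+2\norm{Y}\norm{k_2}.
\]
The matrix $\left(\begin{smallmatrix}1&4\\0&1\end{smallmatrix}\right)$ has norm $2+\sqrt5$.
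\end{proof}

Let $\cH_+$ and $\cH_-$ be the spectral subspaces of $H$ in $\cH$ corresponding to $[\gamma,\infty)$ and $(-\infty,-1]$. Let $X_\pm$ be the positive and negative spectral subspaces of $D_0$ in $H^{1/2}$, and put $\norm{\eta}_*=\norm{|D_0|^{1/2}\eta}$. For $\eta\in X_-$ we have $q(\eta)\le-\norm{\eta}_*^2$, so $\norm{\cdot}_*$ is equivalent on $X_-$ to the norm of $\cH$. The next lemma is a form of the min-max principle of \cite{DES2,ELS}; the continuation argument is taken from \cite{DES2}.

\begin{lem}\label{lem:split}
$\cH=\cH_+\oplus X_-$, as a topological direct sum.
\end{lem}

\begin{proof}
For $0\le t\le1$ let $q_t$ be the form of $D_0-t/r$ on $H^{1/2}$. The quadratic form $f\mapsto\max_{\eta\in X_-}q_t(f+\eta)$ on $X_+$ is norm continuous in $t$. It is positive definite for $t=0$. It is invertible for $t<1$, because $q_t$ is. Hence it is nonnegative for all $t\le1$, and
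\begin{equation}\label{eq:maxpos}
\max_{\eta\in X_-}q(f+\eta)\ge0
\end{equation}
for $f\in H^{1/2}$.

The left side of \eqref{eq:maxpos} is continuous on $\cH$, and $H^{1/2}$ is dense in $\cH$. Indeed, let $f\in\cD(H)$, and let $f^\delta$ be $f_s$ multiplied by a radial cut-off at scale $\delta$ around the origin. Then $f-f^\delta\in H^1$. By Lemma \ref{lem:radial}, $\norm{f^\delta}=O(\delta^{1/2})$ and $\norm{Hf^\delta}=O(\delta^{-1/2})$, so $f^\delta\rightharpoonup0$ in $\cH$. Thus \eqref{eq:maxpos} holds on $\cH$.

The spectral projector $P_-\colon X_-\to\cH_-$ is bounded below, since $\norm{\eta}_*^2\le-q(P_-\eta)$. If $f\in\cH_-$ is $q$-orthogonal to its range, the maximum in \eqref{eq:maxpos} equals $q(f)$, and so $f=0$. Hence $P_-\colon X_-\to\cH_-$ is an isomorphism.
\end{proof}

\section{Notation and preliminary results}

For real scalar or vector functions we put $\cC(f,g)=\iint f(x)\cdot g(y)|x-y|^{-1}$ and $\cC(f)=\cC(f,f)\ge0$. For pairs $j=(\rho,J)$ we put $B(j,j')=\cC(\rho,\rho')-\cC(J,J')$. Let $j_\psi=(\rho_\psi,J_\psi)$ and
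\[
W_\psi=\Phi_\psi-\dalfa\cdot A_\psi,\qquad H_\psi=H+\eps W_\psi .
\]
Since $|J_\psi|\le\rho_\psi$ (see \cite{EGS}),
\[
0\le W_\psi\le2\Phi_\psi,\qquad \scp{\phi}{W_\psi\phi}=B(j_\psi,j_\phi),\qquad 0\le Q(\psi)\le\cC(\rho_\psi).
\]
The space $\cH$ embeds in $L^p$ for $2\le p<3$. So $Q$ is a continuous quartic polynomial on $\cH$, and $W_\psi\psi\in L^2$. In particular weak solutions lie in $\cD(H)$. By Fatou's lemma $Q$ is weakly lower semicontinuous.

Tix's inequality \cite{Ti} says that $\int|\eta|^2/|x-y|\,dx\le\gamma_T\norm{\eta}_*^2$ for $\eta\in X_-$ and $y\in\R^3$, where $\gamma_T=\frac12(\frac\pi2+\frac2\pi)<1.104$. As in \cite{CZN}, it gives for $\norm{\psi}\le1$
\begin{equation}\label{eq:tix}
\cC(|\psi||\eta|)\le\int\Phi_\psi|\eta|^2\le\gamma_T\norm{\eta}_*^2,\qquad
|\scp{\eta}{W_\psi\psi}|\le\sqrt{2\gamma_TQ(\psi)}\,\norm{\eta}_* .
\end{equation}

We measure the concentration of a spinor by
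\[
K(f)=\sup_{\norm{h}=1}\cC(|f|h)=\sup_{\norm{\nabla\chi}=1}4\pi\int\chi^2|f|^2 ,
\]
where $h$ and $\chi$ are real and the two expressions agree by duality. Then $K^{1/2}$ satisfies the triangle inequality, and
\begin{equation}\label{eq:K}
\cC(|f||h|)\le K(f)\norm{h}^2,\qquad \norm{\,|g*r^{-1}|\,f}^2\le K(f)\,\cC(g).
\end{equation}
By the Cauchy--Schwarz inequality and the Coulomb uncertainty principle,
\begin{equation}\label{eq:K1}
K(f)\le\sup\Phi_f\le\norm{f}\norm{\nabla f}.
\end{equation}

\begin{lem}\label{lem:K}
For $f\in\cD(H)$ we have $K(f)\le C_\nu\norm{f}\norm{Tf}$ with $C_\nu=45$. If $\nu<1/2$ one can also take $C_\nu=(1-2\nu)^{-1}$.
\end{lem}

\begin{proof}
The second claim follows from \eqref{eq:K1} and Hardy's inequality. For the first, write $\chi=\chi_0+\chi_1$, where $\chi_0$ is the spherical mean. The two Hardy inequalities give
\[
4\pi\norm{\chi_0f_s}^2\le4\,(\sup n)\norm{\nabla\chi_0}^2,\qquad 4\pi\norm{\chi_1f_s}^2\le\tfrac89(\sup n)\norm{\nabla\chi_1}^2 .
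\]
So $K(f_s)\le\frac{44}9\sup n\le42\norm{f_s}\norm{Tf_s}$, while $K(f_r)\le3\norm{f_r}\norm{Tf_r}$. The triangle and Cauchy--Schwarz inequalities give the constant $42+3$.
\end{proof}

We write $f^u$ and $f^l$ for the upper and lower $2$-spinors of $f$. The next lemma rests on the classical Fierz identity.

\begin{lem}\label{lem:fierz}
There is a continuous real-quadratic map $\Theta\colon\cH\to L^2(\R^6;\C^4)$ such that $Q(\psi)=\norm{\Theta(\psi)}^2$.
\end{lem}

\begin{proof}
With $\psi_\pm=(\psi^u\pm\psi^l)/\sqrt2$ we have $\rho_\psi=|\psi_+|^2+|\psi_-|^2$ and $J_\psi=(\psi_+,\sigma\psi_+)-(\psi_-,\sigma\psi_-)$. For $a,b\in\C^2$,
\[
|a|^2|b|^2-(a,\sigma a)\cdot(b,\sigma b)=2|\det(a,b)|^2,\qquad
|a|^2|b|^2+(a,\sigma a)\cdot(b,\sigma b)=2|(a,b)|^2 .
\]
So we can take as components of $\Theta(\psi)$ the four functions $\det(\psi_\pm(x),\psi_\pm(y))$ and $(\psi_\pm(x),\psi_\mp(y))$, multiplied by $\sqrt{2/|x-y|}$.
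\end{proof}

For $|\xi|=1$, the radial density of $\psi_\xi$ is the Gamma density of shape $2\gamma+1$ and rate $2\nu$. Newton's theorem gives $\sup\Phi_{\psi_\xi}=\nu/\gamma$ for $\nu<1$, and
\begin{equation}\label{eq:omega}
\omega:=\cC(\rho_{\psi_\xi})=\frac\nu\gamma\Bigl(1-\frac{\Gamma(2\gamma+\frac12)}{\sqrt\pi\,\Gamma(2\gamma+1)}\Bigr)\le\min\Bigl\{\frac{5\nu}{8\gamma},\,2.78\,\nu\Bigr\},
\end{equation}
with the limiting value at $\gamma=0$. Indeed the quotient equals $\frac2\pi\int_0^{\pi/2}\sin^{4\gamma}t\,dt$. This function of $\gamma$ is convex and decreasing, with slope $-4\ln2$ at $0$ and value $3/8$ at $1$.

For $\nu\le1/7$ we often use \emph{atomic units}, that is, we replace $f(x)$ by $\nu^{-3/2}f(x/\nu)$. Norms and potentials then refer to the rescaled functions, and we put $s=1/Z$. In these units
\[
D_0=-i\nu\dalfa\cdot\nabla+\beta,\qquad H_\psi=D_0-\nu^2V_\psi,\qquad V_\psi=1/r-sW_\psi .
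\]
Let $f\in H^1$ and $k=\nu^{-2}(D_0-1)f$. From $\norm{D_0f}^2=\nu^2\norm{\nabla f}^2+\norm f^2$, and from the lower component of $k$, we get
\begin{equation}\label{eq:square}
\scp{f}{k}=\tfrac12\norm{\nabla f}^2-\tfrac{\nu^2}2\norm k^2,\qquad
\norm{f^l}\le\tfrac\nu2\bigl(\norm{\nabla f}+\nu\norm k\bigr).
\end{equation}

For hydrogen we need some properties of the Hulth\'en potential.

\begin{lem}\label{lem:hul}
Let $b=10/7$, $V_b=b/(\ee^{br}-1)$ and $\Phi_b=1/r-V_b=\rho_b*r^{-1}$.
\begin{itemize}
\item[(i)] $0\le\Phi_b\le5/7$ and $\cC(\rho_b)=b(\frac56-\frac{\pi^2}{18})=0.407174\ldots$
\item[(ii)] For $0<\theta\le1$ the lowest eigenvalue of $-\frac\theta2\Delta-V_b$ is $-\frac\theta2(\frac1\theta-\frac57)^2$.
\item[(iii)] For $\theta=1$ the normalized ground state $v$ satisfies $\norm{\nabla v}^2=24/49$, $\cC(v^2)<0.393$ and $\frac12\norm{\nabla v}^2-\int v^2/r+\frac12\cC(v^2)<-0.2439$.
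\item[(iv)] If $f\in H^1$ and $\int r^{-1}\ee^{-br}f=0$, then $\int V_b|f|^2\le0.203\norm{\nabla f}^2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) With $g(t)=1/(\ee^t-1)$ we have $0<1/t-g<1/2$ and $\cC(\rho_b)=b\int_0^\infty((tg)')^2dt$. Use $((tg)')^2=(tg^2)'+t^2g'^2$ and $6g'^2=g'-g'''$, and integrate by parts.

(ii) The positive function $r^{-1}\ee^{-(1/\theta-b/2)r}(1-\ee^{-br})$ is an eigenfunction.

(iii) Here $rv$ is a multiple of $\ee^{-2r/7}-\ee^{-12r/7}$, which gives $\norm{\nabla v}$. Let $P=4\pi r^2v^2$. Frullani's formula gives $\int v^2/r=\frac{24}{25}\ln\frac{49}{24}=0.68521\ldots$ and
\begin{align*}
\int\frac{v^2}r-\frac12\cC(v^2)&=\int_0^\infty\frac{P(r)}r\int_r^\infty P\\
&=\frac27\Bigl(\frac{84}{25}\Bigr)^2\Bigl(\frac12\ln\frac{81}{56}-\frac27\ln\frac{196}{171}+\frac1{12}\ln\frac{361}{336}\Bigr)=0.48881\ldots
\end{align*}

(iv) The problem $-u''=\tau bV_bu$, $u(0)=0$, $u'\in L^2$, has the solutions $1-\ee^{-br}$ for $\tau=1$ and $(1-\ee^{-br})(1-3\ee^{-br})$ for $\tau=4$. Counting zeros, these are its first two eigenfunctions. The hypothesis says that $r$ times the radial part of $f$ is orthogonal to the first one. So the radial part satisfies the inequality with constant $1/(4b)=0.175$. For the remaining part use $V_b\le0.65/(br^2)$ and Hardy's inequality with constant $2/3$.
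\end{proof}

\section{Maximization problem}

We fix a threshold $\bar\mu=\min\{1,\gamma+\frac1{30}\}$ and a level $E^*=\gamma+\zeta$, where
\[
\zeta=\begin{cases}
1-\gamma-0.2438\,\eps^2&\text{if }Z=1,\\
\eps\nu\bigl(\frac5{16}+\frac{\nu^2}6+6\eps\nu\bigr)&\text{if }Z\ge2,\ \nu\le1/7,\\
\frac58\eps\omega&\text{if }\nu>1/7 .
\end{cases}
\]
Then $0<\zeta\le\min\{0.0127,\,1.74\,\eps\nu\}$, and in the three cases respectively
\begin{equation}\label{eq:zeta}
\zeta/\nu^2\le0.2563,\qquad \zeta/\nu^2\le\tfrac5{16Z}+0.0005,\qquad \zeta/\nu^2\le0.09 .
\end{equation}
In particular $E^*<\min\{\bar\mu,\lambda_2\}$.

For $\lambda\in[\gamma,E^*]$ and $\psi\in\cH\setminus\{0\}$ we put $N=\norm\psi^2$, $d=\bar\mu-\lambda$ and
\begin{equation}\label{eq:G}
G_\lambda(\psi)=q(\psi)-\bar\mu N+\min_{M\ge N}\Bigl(dM+\frac{\eps Q(\psi)}{2M}\Bigr)\ \ge\ q(\psi)-\lambda N .
\end{equation}
The difference $M-N$ represents mass lost at infinity, to which we assign the energy $\bar\mu$ per unit mass. The minimum is attained at $M=\max\{N,\sqrt{\eps Q/2d}\}$, so
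\[
G_\lambda=\begin{cases}q-\lambda N+\eps Q/(2N)&\text{if }\eps Q\le2dN^2,\\ q-\bar\mu N+\sqrt{2d\eps Q}&\text{otherwise.}\end{cases}
\]
This functional is homogeneous of degree two. It has the locally Lipschitz derivative
\begin{equation}\label{eq:dG}
G_\lambda'(\psi)h=2\Bigl\langle h,\Bigl(H+\frac\eps MW_\psi-\lambda-\frac{\eps Q}{2M^2}\Bigr)\psi\Bigr\rangle .
\end{equation}

\begin{prop}\label{prop:conc}
For $\psi\in\cH\setminus X_-$ and $\eta\in X_-$,
\begin{equation}\label{eq:conc}
G_\lambda(\psi+\eta)\le G_\lambda(\psi)+G'_\lambda(\psi)\eta-0.7\norm\eta_*^2 .
\end{equation}
Hence $G_\lambda$ has a unique maximizer on $\psi+X_-$. The maximum $g_\lambda(\psi)$ satisfies
\begin{equation}\label{eq:R}
g_\lambda(\psi)\le G_\lambda(\psi)+\cR^2/0.7,\qquad \cR=\tfrac12\sup\{G_\lambda'(\psi)\eta:\eta\in X_-,\ \norm\eta_*=1\}.
\end{equation}
\end{prop}

\begin{proof}
Along the line $\psi+t\eta$ the functional is $C^1$ and piecewise smooth. So it is enough to bound by $-0.7\norm\eta_*^2$ the coefficient of $t^2$ in each of its two expressions, at points where that expression is valid. By homogeneity we take $N=1$ and $\norm\eta_*=1$.

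Let $j'=(\RE(\psi,\eta),\RE(\psi,\dalfa\eta))$. The coefficient of $t^2$ in $Q(\psi+t\eta)$ is
\[
Q_2=2\scp{\eta}{W_\psi\eta}+4B(j',j')\le8\gamma_T
\]
by \eqref{eq:tix}. In the first expression we have $\eps Q\le1/15$, and the coefficient is
\begin{multline*}
q(\eta)-\lambda\norm\eta^2+\frac\eps2\Bigl(Q_2-8\scp{\eta}{W_\psi\psi}\scp\eta\psi+Q\bigl(4\scp\eta\psi^2-\norm\eta^2\bigr)\Bigr)\\
\le-1+4\eps\gamma_T+4\eps\sqrt{2\gamma_TQ}+\tfrac32\eps Q\le-0.73 .
\end{multline*}
In the second we have $2d\le\eps Q$. By concavity of the square root the coefficient is at most $-1+\sqrt{2d\eps/Q}\;Q_2/2\le-1+4\eps\gamma_T$.
\end{proof}

\begin{lem}\label{lem:trial}
There is $\phi\in\cH\setminus X_-$ with $g_{E^*}(\phi)\le0$.
\end{lem}

\begin{proof}
Suppose that $\norm\phi=1$ and $w:=\frac\eps2Q(\phi)\le\bar\mu-E^*$. Then $G_{E^*}(\phi)=\cE(\phi)-E^*$, and $\cR$ in \eqref{eq:R} is the norm of $(H_\phi-E^*-w)\phi$ as a functional on $X_-$. It is at most the $L^2$ norm of this function. The spinors used below have $q(\phi)\ge0$, so they are not in $X_-$.

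Let $Z\ge2$. We take $\phi=\psi_\xi$ with $|\xi|=1$, and put $w_0=\eps\omega/2$. Then $w\le w_0\le\zeta\le\bar\mu-E^*$ and
\[
G_{E^*}(\phi)\le w_0-\zeta,\qquad (H_\phi-E^*-w)\phi=(\eps W_\phi-\zeta-w)\phi .
\]
If $\nu>1/7$, then $\zeta=\frac54w_0$ and $w_0\le0.0102$. By \eqref{eq:tix}, $\cR\le\frac94w_0+0.18\sqrt{w_0}\le0.41\sqrt{w_0}$, so $\cR^2/0.7\le w_0/4$. If $\nu\le1/7$, then $w_0\le\eps\nu(\frac5{16}+\frac{\nu^2}6)$ and $\cR\le2\eps\nu/\gamma$, so $\cR^2/0.7\le6\eps^2\nu^2$. In both cases \eqref{eq:R} gives the claim.

Let $Z=1$. We use atomic units and the function $v$ of Lemma \ref{lem:hul}. Put
\[
\phi_0=\binom{v\xi}{\chi},\qquad \chi=-\tfrac{i\eps}2(\sigma\cdot\nabla v)\xi,\qquad N_0=\norm{\phi_0}^2,\qquad \phi=\phi_0/\sqrt{N_0}.
\]
Then $\norm\chi\le0.35\eps$, $\norm{\nabla\chi}=\eps\norm{(V_b-\frac2{49})v}\le1.5\eps$, and
\[
\eps^{-2}(D_0-1)\phi_0=\binom{(V_b-\frac2{49})v\xi}{0}.
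\]
The density of $\phi_0$ is radial, so $\Phi_{\phi_0}\le N_0/r$ and $Q(\phi_0)\le\cC(v^2)+2N_0\int|\chi|^2/r$. By Lemma \ref{lem:hul}(iii),
\[
\cE(\phi)-1\le-0.2439\,\eps^2/N_0,\qquad \tfrac12Q(\phi)\le0.2 .
\]
Thus $m:=0.2438-\frac12Q(\phi)\in[0,0.2438]$, and the condition on $w$ holds. Moreover $\Phi_\phi\le0.71$ by \eqref{eq:K1}, and $|A_\phi|\le4\norm\chi\norm{\nabla v}\le\eps$ by Hardy's inequality. Now
\[
\eps^{-2}(H_\phi-E^*-w)\phi_0=\binom{(\Phi_\phi-\Phi_b-\frac2{49}+m)v\xi}{(\Phi_\phi+m-1/r)\chi}-\dalfa\cdot A_\phi\,\phi_0
\]
has norm at most $0.92+4.4\eps<1$. Hence $\cR\le\eps^2$, and
\[
g_{E^*}(\phi)\le\eps^2\bigl(0.2438-0.2439/N_0+\eps^2/0.7\bigr)<0. \qedhere
\]
\end{proof}

\section{Estimates on the Lagrange multiplier}

We call $(\psi,\mu)$ a \emph{low solution} if $\psi\in\cH$, $0<N\le1$, $H_\psi\psi=\mu\psi$ and
\[
\mu\ge0,\qquad \mu-\tfrac\eps2Q(\psi)\le E^*,\qquad \text{and either } N=1 \text{ or } \mu=\bar\mu .
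\]

\begin{prop}\label{prop:mu}
For a low solution, the numbers $\kappa=\mu-\gamma$ and $w=\frac\eps2Q(\psi)$ satisfy
\[
0<\kappa\le2.31\,\zeta,\qquad w\le0.565\,\kappa .
\]
In particular $\mu<\bar\mu$ if $Z\ge2$.
\end{prop}

\begin{proof}
Let $K=K(\psi)$. By \eqref{eq:K}, $Q\le K$ and $\norm{W_\psi\psi}\le2K$. We have
\[
\norm{H\psi}^2=\mu(\mu N-4w)+\eps^2\norm{W_\psi\psi}^2 .
\]
The first term on the right is either negative or at most $\mu(\mu-4w)\le(\mu-w)^2\le(E^*)^2$. So $\norm{T\psi}\le1+E^*+2\eps K$, and Lemma \ref{lem:K} gives $K\le45(1+E^*)/(1-90\eps)$. Therefore $w\le0.479(1+E^*)$ and
\begin{equation}\label{eq:rough}
\kappa\le\zeta+w\le\tfrac12(1+\gamma).
\end{equation}

By Lemma \ref{lem:split} there is $\eta\in X_-$ with $f=\psi+\eta\in\cH_+$. The form of $H_\psi-\mu$ takes the same value at $f$ and at $\eta$. We use $q(f)\ge\gamma\norm f^2$, $q(\eta)\le-\norm\eta_*^2$ and \eqref{eq:tix}, with $4\sqrt{\eps\gamma_T}\le0.36$. This gives
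\begin{equation}\label{eq:key}
\norm\eta_*^2+\gamma\norm\eta^2+2w\le\kappa\bigl(N+2\scp\psi\eta\bigr)+0.36\sqrt w\,\norm\eta_* .
\end{equation}

Suppose that $\kappa\le0$. Since $N+2\scp\psi\eta\ge-\norm\eta^2$ and $|\kappa|\le\gamma$, \eqref{eq:key} forces $\eta=0$ and $w=0$. Then $W_\psi\psi=0$ and $\psi\in\ker(H-\gamma)$. Such a spinor has an even density and an odd current, so the nonnegative integrand of $Q$ cannot vanish identically. This contradiction shows that $\kappa>0$.

Now use $0.36\sqrt w\norm\eta_*\le0.162\,w+0.2\norm\eta_*^2$ in \eqref{eq:key}, and maximize over $\norm\eta$. We obtain
\[
1.838\,w\le\kappa+\frac{1.25\,\kappa^2}{1+\gamma},\qquad\text{hence}\qquad
\kappa\Bigl(0.838-\frac{1.25\,\kappa}{1+\gamma}\Bigr)\le1.838\,\zeta .
\]
Starting from \eqref{eq:rough}, the second inequality gives in turn $\kappa\le0.11$, $\kappa\le0.0334$ and $\kappa\le2.31\zeta<1/30$. The first one then gives the bound on $w$. For $Z\ge2$, \eqref{eq:zeta} shows that $2.31\zeta<\nu^2/2\le1-\gamma$.
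\end{proof}

\begin{rem}\label{rem:zero}
Inequality \eqref{eq:key} also holds for $Z=0$, with $\gamma=1$. A solution with $0\le\mu<1$ would then be an eigenfunction of $D_0$, so none exists.
\end{rem}

In the rest of this section $\nu\le1/7$, so that $\bar\mu=1$, and we use atomic units. For a low solution we put $\mu=1-\nu^2m$ and $p=\norm{\nabla\psi}$. Then $mN=m$, and Proposition \ref{prop:mu} gives
\begin{equation}\label{eq:m}
\tfrac12-2.31\,\zeta/\nu^2\le m\le0.51,\qquad m+\tfrac s2Q\ge m_*:=(1-E^*)/\nu^2 .
\end{equation}
If $Z\ge2$ we have $m>0$ and $m_*\ge0.343$. If $Z=1$ we have $m\ge-0.1$ and $m_*=0.2438$.

\begin{lem}\label{lem:light}
A low solution satisfies $p\le1.8$ and $\norm{\psi^l}\le0.65\,\nu p\le1.17\,\nu$.
\end{lem}

\begin{proof}
Here $k=\nu^{-2}(D_0-1)\psi=(V_\psi-m)\psi$. By \eqref{eq:square},
\[
\norm{V_\psi\psi}^2=\mu\norm k^2+mp^2+m^2N .
\]
Since $0\le W_\psi\le2p$, we have $V_\psi^2\le r^{-2}+4s^2p^2$. Hence $\nu^2\norm k^2\le\tau p^2$, where $\tau=(4\nu^2+4.1\eps^2)/\gamma\le0.083$. Now \eqref{eq:square} gives the bound on $\psi^l$ in terms of $p$, and also
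\begin{equation}\label{eq:NR}
\frac{1-\tau}2p^2-\int\frac{\rho_\psi}r+m+sQ\le0 .
\end{equation}
So $p-\frac{1-\tau}2p^2\ge m_*$. For $p\ge1.8$ the left side is at most $0.18+1.62\tau$, which is less than $m_*$ both for $Z=1$ and for $Z\ge2$.
\end{proof}

\begin{lem}\label{lem:H}
Let $Z=1$. A low solution satisfies
\[
\delta:=\cC(\rho_\psi-\rho_b)^{1/2}\le0.0391,\qquad m\ge0.0144,\qquad m+\tfrac12Q\le0.2446 .
\]
In particular $\mu<\bar\mu$.
\end{lem}

\begin{proof}
We have $\tau\le8.2\eps^2$. Since $|J_\psi|\le2|\psi^u||\psi^l|$, we also have $\cC(J_\psi)\le4p\norm{\psi^l}^2\le3.1\eps^2p^2$. In \eqref{eq:NR} we write
\[
Q=\tfrac12Q+\int\Phi_b\rho_\psi-\tfrac12\cC(\rho_b)+\tfrac12\delta^2-\tfrac12\cC(J_\psi).
\]
With $\theta=0.99936\le1-12\eps^2$ this gives
\[
\tfrac12\delta^2+m+\tfrac12Q\le\tfrac12\cC(\rho_b)-\Bigl(\tfrac\theta2p^2-\int V_b\rho_\psi\Bigr)\le0.203588+0.040974,
\]
by Lemma \ref{lem:hul}(i) and (ii). This proves the third bound. Since $m+\frac12Q\ge0.2438$, it also proves the first. Finally $Q\le(\cC(\rho_b)^{1/2}+\delta)^2$, so
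\[
m\ge0.2438-\tfrac12(0.6382+0.0391)^2\ge0.0144 . \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:ex}}

Let $E$ be the infimum of those $\lambda\in[\gamma,E^*]$ for which $g_\lambda(f)\le0$ for some $f\in\cH_+\setminus\{0\}$. By Lemmas \ref{lem:split} and \ref{lem:trial} such $\lambda$ exist.

\emph{The infimum is attained.} Take $\lambda_n\to E$ and normalized $f_n\in\cH_+$ with $g_{\lambda_n}(f_n)\le0$. By \eqref{eq:G}, $q(f_n)\le\lambda_n$, so we may assume that $f_n\rightharpoonup f$ in $\cH_+$. On this space $H-\bar\mu$ is a nonnegative operator minus a compact one. Hence $q-\bar\mu N$ is weakly lower semicontinuous on $\cH_+$, and on its translates. In particular $q(f)-\bar\mu\norm f^2\le E-\bar\mu<0$, so $f\ne0$.

The minimum in \eqref{eq:G} is continuous, and nondecreasing in $N$ and $Q$, which are weakly lower semicontinuous. Therefore
\[
G_E(f+\eta)\le\liminf G_{\lambda_n}(f_n+\eta)\le0\qquad\text{for all }\eta\in X_-,
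\]
that is, $g_E(f)\le0$.

\emph{We have $g_E\ge0$ on $\cH\setminus X_-$.} For $E=\gamma$ this follows from \eqref{eq:G}. Suppose that $E>\gamma$ and $g_E(\phi)<0$. For $\lambda<E$ we have $G_\lambda\le G_E+C(E-\lambda)\norm{\cdot}_{\cH}^2$, as one sees by using for $G_\lambda$ the value of $M$ that is optimal for $G_E$. By \eqref{eq:conc}, $g_\lambda(\phi)<0$ for $\lambda$ close to $E$. This contradicts the definition of $E$.

\emph{The equation.} Let $\psi$ be the maximizer of $G_E$ on $f+X_-$. Then $G_E(\psi)=0$ and $G'_E(\psi)$ vanishes on $X_-$. Since $G_E'$ is locally Lipschitz, \eqref{eq:R} gives, for $h\in\cH$ and small real $t$,
\[
0\le g_E(\psi+th)\le G_E(\psi+th)+O(t^2)=t\,G_E'(\psi)h+O(t^2).
\]
So $G_E'(\psi)=0$. We multiply $\psi$ by a constant so that $M=1$. By \eqref{eq:dG}, $H_\psi\psi=\mu\psi$ with $\mu=E+\frac\eps2Q$. Moreover $N\le1$, and $\mu=\bar\mu$ if $N<1$. Thus $(\psi,\mu)$ is a low solution. By Proposition \ref{prop:mu} and Lemma \ref{lem:H} we have $\mu<\bar\mu$. Hence $N=1$, and $\psi$ solves \eqref{MDC} with $\cE(\psi)=E$.

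\emph{Minimality.} Let $(\phi,\mu')$ solve \eqref{MDC} with $\mu'\ge0$ and $\lambda=\cE(\phi)\le E^*$. It is a low solution, so $\gamma<\lambda\le\mu'<\bar\mu$. Then $\frac\eps2Q(\phi)<\bar\mu-\lambda$, and therefore $G_\lambda(\phi)=0$ and $G'_\lambda(\phi)=0$. Also $\phi\notin X_-$, because $H_\phi-\mu'$ is negative definite on $X_-$ by \eqref{eq:tix}. Proposition \ref{prop:conc} gives $g_\lambda(\phi)=0$, and so $\lambda\ge E$. Thus $\psi$ is a ground state.

The bounds on $E$ and $\mu$ follow from Proposition \ref{prop:mu} and Lemma \ref{lem:H}. Finally, $D_0\psi=(\mu+\nu/r-\eps W_\psi)\psi$ belongs to $L^q_{\mathrm{loc}}$ for $q<3/2$, which gives the local regularity. \qed

\section{Proof of Theorem \ref{thm:un}}

The proof above shows that every ground state $\psi$ is a critical point of $G_E$, with $G_E(\psi)=g_E(\psi)=0$. Let $f_\psi$ be its component in $\cH_+$ along $X_-$. Then $q(f_\psi)\le E\norm{f_\psi}^2$ and $E<\lambda_2$, so
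\[
\Pi f_\psi=\psi_{\xi(\psi)}\qquad\text{with}\qquad \xi(\psi)\in\C^2\setminus\{0\}.
\]
The map $\xi$ is linear, and $\xi(U\psi)=U\xi(\psi)$.

\begin{prop}\label{prop:heavy}
If $\nu>1/7$, any two ground states $\psi$ and $\phi$ differ by a rotation.
\end{prop}

\begin{proof}
Let $\mu$ be the multiplier of $\psi$. After rotating $\phi$, there is $t>0$ such that $f=tf_\phi-f_\psi\in\cH_+$ satisfies $\Pi f=0$. Since $\psi+f\in t\phi+X_-$, we have $G_E(\psi+f)\le0$.

By Lemma \ref{lem:fierz}, $Q(h)/M\ge2\scp{\Theta(\psi)}{\Theta(h)}-MQ(\psi)$ for all $h\in\cH$ and $M>0$. Since $\mu<\bar\mu$, \eqref{eq:G} gives
\[
G_E(h)\ge P(h):=q(h)-\mu\norm h^2+\eps\scp{\Theta(\psi)}{\Theta(h)} ,
\]
with equality at $h=\psi$. So the real quadratic form $P$ vanishes at $\psi$ together with its derivative, and $P(\psi+f)=P(f)$. Therefore
\begin{equation}\label{eq:heavy}
\scp{f}{(H-\mu)f}\le\eps\sqrt{Q(\psi)Q(f)} .
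\end{equation}

We now bound $Q(f)$. The expression $\cC(|f|^2)^{1/4}$ is a norm, because $\cC(|f|^2)$ is a constant times $\int(|f|^2*r^{-2})^2$. Write $f=\sum_{k\ge0}f_k$, where $f_0$ has $H$-spectrum in $[\lambda_2,2)$ and $f_k$ has $H$-spectrum in $[2\cdot4^{k-1},2\cdot4^k)$ for $k\ge1$. Lemma \ref{lem:K} gives $\cC(|f_k|^2)\le C_\nu(1+2\cdot4^k)\norm{f_k}^4$. By the triangle and Cauchy--Schwarz inequalities,
\[
\sqrt{Q(f)}\le\sqrt{C_\nu}\Bigl(\frac{\sqrt3}{\lambda_2-\mu}+\sum_{k\ge1}\frac{\sqrt{1+2\cdot4^k}}{2\cdot4^{k-1}-1}\Bigr)\scp{f}{(H-\mu)f},
\]
and the series is less than $4.6$. By Proposition \ref{prop:mu}, $Q(\psi)\le1.64\,\omega$ and $\mu-\gamma\le1.45\,\eps\omega$. So \eqref{eq:heavy} implies $f=0$ as soon as
\[
F:=\frac{\sqrt{1.64\,C_\nu\,\omega}}{137}\Bigl(\frac{\sqrt3}{\lambda_2-\mu}+4.6\Bigr)<1 .
\]
We check this using \eqref{eq:omega}.
\begin{itemize}
\item For $1/7\le\nu\le0.48$ we have $\lambda_2-\mu\ge0.328\,\nu^2$, and
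\[
F\le\frac1{137}\Bigl(\frac{1.025\,\nu}{\gamma(1-2\nu)}\Bigr)^{1/2}\Bigl(\frac{5.29}{\nu^2}+4.6\Bigr).
\]
At the endpoints the right side is less than $0.88$ and $0.76$.
\item For $0.48\le\nu\le0.95$ we have $\lambda_2-\mu\ge0.352\,\nu^2$, and
\[
F\le\frac1{137}\Bigl(\frac{46.125\,\nu}{\gamma}\Bigr)^{1/2}\Bigl(\frac{4.93}{\nu^2}+4.6\Bigr).
\]
At the endpoints the right side is less than $0.96$ and $0.88$.
\item For $0.95\le\nu\le1$ we have $\lambda_2-\mu\ge0.46$, $\omega\le2.78$ and $C_\nu=45$, so $F<0.88$.
\end{itemize}
The first two bounds are log-convex functions of $\log\nu$, so the endpoint values suffice.

Thus $f=0$, and $\psi$ and $t\phi$ maximize $G_E$ on the same affine space. By Proposition \ref{prop:conc} they coincide, and then $t=1$.
\end{proof}

\begin{prop}\label{prop:light}
If $\nu\le1/7$, any two ground states $\psi$ and $\phi$ differ by a rotation.
\end{prop}

\begin{proof}
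We use atomic units, and write $1-\nu^2m$ and $1-\nu^2m'$ for the multipliers of $\psi$ and $\phi$. For a spinor $f$ define $Lf\in\C^2$ by
\[
Lf=\int r^{-1}\ee^{-br}f^u\quad\text{if }Z=1,\qquad Lf=\int\ee^{-r/\theta}f^u\quad\text{if }Z\ge2,
\]
where $\theta=0.99$ for $Z=2$ and $\theta=3/4$ for $Z\ge3$. We have $LUf=ULf$. After exchanging $\psi$ and $\phi$ if necessary, and rotating $\phi$, there is $a\in[0,1]$ such that $f=\phi-a\psi$ satisfies $Lf=0$. If $f=0$, then $a=1$ and we are done. We suppose $f\ne0$.

Put $j=j_\phi-j_\psi$, with components $\rho$ and $J$, and let $d_1=\cC(\rho)$, $d_2=\cC(J)$. With $g=\phi+a\psi$,
\begin{equation}\label{eq:j}
j=\bigl(\RE(f,g),\RE(f,\dalfa g)\bigr)-(1-a^2)j_\psi,\qquad 0\le1-a^2\le2\norm f .
\end{equation}
The equations for $\psi$ and $\phi$ give
\[
h:=\nu^{-2}(H_\psi-1+\nu^2m)f=\bigl(m-m'-s(W_\phi-W_\psi)\bigr)\phi .
\]
Since the two energies are equal,
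\[
m-m'=\tfrac s2B(j,j_\phi+j_\psi),\qquad \scp fh=-\tfrac s2B(j,j)=\tfrac s2(d_2-d_1).
\]
The second identity is the expansion of $\cE(\phi)-\cE(\psi)$ around $\psi$. By Lemma \ref{lem:light}, $K(\psi)$ and $K(\phi)$ are at most $1.8$. So \eqref{eq:K} gives
\[
\norm h\le2s\sqrt{1.8}\,\bigl(\sqrt{d_1}+\sqrt{d_2}\bigr).
\]

We now divide $f$, $h$ and $j$ by $\norm f$, keeping the same names, and put $z=\norm{\nabla f}$. By \eqref{eq:j}, $\sqrt{d_i}\le4\sqrt{1.8}$ for $i=1,2$. Since $\eps\nu\le1/959$,
\[
\nu\norm h\le0.2103,\qquad \nu^2\norm h^2\le0.016\,s(d_1+d_2).
\]
We have $k:=\nu^{-2}(D_0-1)f=(V_\psi-m)f+h$. Also $0\le sW_\psi+m\le c_0:=3.6s+0.51$, so
\[
\norm{(V_\psi-m)f}^2\le4z^2+c_0^2,\qquad \nu c_0\le0.0992 .
\]
Hence $\nu\norm k\le0.29z+0.31$, and \eqref{eq:square} gives
\begin{equation}\label{eq:fl}
\norm{f^l}\le\tfrac\nu2(1.29z+0.31),\qquad \norm{f^l}^2\le0.45\,\nu^2(1+z^2).
\end{equation}
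The matrices $\alpha_k$ couple upper with lower components. So \eqref{eq:j}, \eqref{eq:K} and \eqref{eq:K1} give
\[
\sqrt{d_2}\le\sqrt z\,\norm{g^l}+2\sqrt{1.8}\,\norm{f^l}+4\sqrt{1.8}\,\norm{\psi^l}\le\nu(8+3z),
\]
where we used Lemma \ref{lem:light} and $2\sqrt z\le1+z$. Thus $d_2\le\nu^2(80+45z^2)$.

The first identity in \eqref{eq:square} reads
\[
\tfrac12z^2-\scp f{V_\psi f}+m=\tfrac s2(d_2-d_1)+\tfrac{\nu^2}2\norm k^2\le0.516\,s\,d_2+\nu^2(4z^2+c_0^2).
\]
We conclude that
\begin{equation}\label{eq:final}
\bigl(\tfrac12-4\nu^2-24\eps\nu\bigr)z^2-\scp f{V_\psi f}+m\le\nu^2c_0^2+42\,\eps\nu .
\end{equation}

Let $Z\ge2$. The first two eigenvalues of $-\frac\theta2\Delta-1/r$ are $-1/(2\theta)$ and $-1/(8\theta)$, and $f^u$ is orthogonal to its ground state. Hence
\[
\scp f{V_\psi f}\le\int\frac{|f|^2}r\le\frac\theta2z^2+\frac1{8\theta}+\frac3{8\theta}\norm{f^l}^2 .
\]
We insert this and \eqref{eq:fl} in \eqref{eq:final}. The resulting coefficient of $z^2$ is positive. So $m\le0.132$ if $Z=2$ (where $\nu\le2/137$), and $m\le0.23$ if $Z\ge3$. But \eqref{eq:zeta} and \eqref{eq:m} give $m\ge0.137$ and $m\ge0.258$ respectively, a contradiction.

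Let $Z=1$. We write $V_\psi=V_b+(\Phi_b-\Phi_\psi)+\dalfa\cdot A_\psi$. By Lemma \ref{lem:hul}(iv) for $f^u$, and \eqref{eq:K1} for $f^l$,
\[
\int V_b|f|^2\le0.203z^2+1.24\norm{f^l}^2 .
\]
By Lemma \ref{lem:H},
\[
\int(\Phi_b-\Phi_\psi)|f|^2\le\delta\,\cC(|f|^2)^{1/2}\le0.0391\sqrt z .
\]
Finally $|A_\psi|\le4\norm{\nabla\psi}\norm{\psi^l}\le8.43\,\eps$, so
\[
\scp f{\dalfa\cdot A_\psi f}\le2\sup|A_\psi|\,\norm{f^l}\le\eps^2(4+22z^2).
\]
Inserting these bounds in \eqref{eq:final}, we find
\[
0.29z^2-0.0391\sqrt z+m\le64\eps^2\le0.0035 .
\]
The minimum of $0.29z^2-0.0391\sqrt z$ exceeds $-0.0095$. So $m\le0.013$, which contradicts Lemma \ref{lem:H}.
\end{proof}

By Propositions \ref{prop:heavy} and \ref{prop:light} the ground states form one orbit. The group $SU(2)$ acts freely on $\C^2\setminus\{0\}$. So it acts freely on this orbit, and a ground state is determined by $\xi(\psi)$. Choose $\psi$ so that $\xi(\psi)$ is a multiple of $(1,0)$. The ground state $\beta\psi(-x)$ has the same value of $\xi$, and therefore equals $\psi$. For $U=\operatorname{diag}(\ee^{it},\ee^{-it})$, the ground states $U\psi$ and $\ee^{it}\psi$ also have the same value of $\xi$. Hence $U\psi=\ee^{it}\psi$ for all $t$, which is the claim on the angular momentum. \qed

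\end{document}
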